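\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[The steady Navier-Stokes inequality]{The steady Navier-Stokes inequality: sharpness of partial regularity in 5D and 6D, and failure of the Liouville property in 3D}
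\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regularity theory of the steady Navier-Stokes equations in high dimensions rests on the local energy inequality and the Poisson equation for the pressure. Together they make the head pressure a subsolution of a drift-diffusion equation. We show that they do not imply regularity. For all $n\ge5$ and $0<D<1$ we construct a solenoidal field $u\in H^1\cap L^3(B_1)$ which satisfies both and whose singular set has Hausdorff dimension $n-5+D$. Hence the dimension bounds $1$ in 5D and $2$ in 6D are optimal in this class. The same method gives a nonzero smooth field on $\R^3$, vanishing at infinity and with finite Dirichlet integral, which satisfies both relations. The examples solve the Navier-Stokes inequality in the sense of Scheffer; they do not solve the equations.
\end{abstract}

\maketitle

\section{Introduction}

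We are concerned with the steady incompressible Navier-Stokes equations in $\Omega\subset\R^n$,
\begin{equation}\label{SNS}
({\rm SNS})\qquad -\Delta u+u\cdot\nabla u+\nabla\pi=0,\qquad \nabla\cdot u=0,
\end{equation}
with velocity $u$ and pressure $\pi$.

Weak solutions in $H^1$ are smooth if $n\le4$; see Gerhardt \cite{Ge}. For suitable weak solutions, Struwe \cite{St1} in 5D and Dong-Strain \cite{DS} in 6D proved that the singular set is $\mathcal H^{n-4}$-null. Boundary versions are due to Kang \cite{Ka}, Dong-Gu \cite{DG} and Liu-Wang \cite{LiuW}. Li-Wang \cite{LW} obtained criteria in 6D which involve one scale and no pressure, and Li-Yu \cite{LYu} recently proved a one-scale criterion in 5D for the Dirichlet integral alone. None of these works lowers the exponent $n-4$.

A second line of research uses the head pressure $\Theta=\frac12|u|^2+\pi$. Adding the local energy inequality to the Poisson equation for $\pi$ gives
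\begin{equation}\label{head}
-\Delta\Theta+\dv(u\Theta)\le-\tfrac12|\nabla u-(\nabla u)^T|^2 .
\end{equation}
For smooth solutions the maximum principle bounds $\Theta$ from above, and the Poisson equation converts this bound into a scale-invariant bound for $u$. In this way regular solutions with large forces were constructed by Frehse-R\r{u}\v{z}i\v{c}ka \cite{FR1,FR2}, Struwe \cite{St2}, Li-Yang \cite{LYa} and, in all dimensions, Wang-Yang \cite{WY}. The head pressure also excludes point singularities of critical size; see \v{S}ver\'ak \cite{Sv}, Bang-Gui-Liu-Wang-Xie \cite{BGLWX} and Chen-Wang-Wang-Yang-Yu \cite{CWWYY}. The central problem, whether all suitable weak solutions in 5D and 6D are regular, is still open (see \cite[Section 1.1]{WY}).

For the time-dependent equations in 3D the reach of the energy method is known. Scheffer \cite{Sch1,Sch2} constructed fields which satisfy the local energy inequality and the pressure equation and are singular on sets of dimension arbitrarily close to the bound of Caffarelli-Kohn-Nirenberg \cite{CKN}; see also \cite{Oz,Ko}. In that setting the head pressure obeys no maximum principle. In the steady setting the same two relations already contain \eqref{head}, so one may hope for much more:

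\smallskip\noindent
{\bf ``Do the local energy inequality and the pressure equation force a steady flow to be regular, or at least improve the exponent $n-4$?''}
\smallskip

We answer both parts in the negative. The class in question is the following.

\begin{Definition}\label{def}
A pair $(u,\pi)$ solves the steady Navier-Stokes inequality in an open set $\Omega\subset\R^n$ if

(i) $u\in H^1_{loc}(\Omega)\cap L^3_{loc}(\Omega)$ and $\pi\in L^{3/2}_{loc}(\Omega)$;

(ii) $\nabla\cdot u=0$ and $-\Delta\pi=\partial_i\partial_j(u_iu_j)$ in distributions;

(iii) for every nonnegative $\phi\in C_c^\infty(\Omega)$,
\begin{equation}\label{LEI}
2\int|\nabla u|^2\phi\,dx\le\int\big[|u|^2\Delta\phi+(|u|^2+2\pi)\,u\cdot\nabla\phi\big]dx .
\end{equation}
The singular set $\Sigma$ consists of the points near which $u$ is not essentially bounded.
\end{Definition}

Every suitable weak solution of \eqref{SNS} belongs to this class. For smooth pairs, (ii) and (iii) say that \eqref{SNS} holds with a force $g$ such that $\nabla\cdot g=0$ and $g\cdot u\le0$. The known partial regularity theorem holds in the whole class.

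\begin{Proposition}[cf. \cite{St1,DS,LW}]\label{prop:partial}
If $n=5$ or $6$ and $(u,\pi)$ solves the steady Navier-Stokes inequality, then $\mathcal H^{n-4}(\Sigma)=0$.
\end{Proposition}

Our main theorem shows that the exponent cannot be lowered.

\begin{Theorem}\label{thm:main}
Let $n\ge5$ and $0<D<1$. There is a solution of the steady Navier-Stokes inequality in $B_1\subset\R^n$, with $u\in H^1\cap L^3(B_1)$ and $\pi\in L^{3/2}(B_1)$, such that
\[
\dim_{\mathcal H}\Sigma=n-5+D .
\]
The pair is smooth outside $\Sigma$, and $\Theta$ is unbounded above and below near every point of $\Sigma$. In particular, for $n=5,6$ the supremum of $\dim_{\mathcal H}\Sigma$ over all solutions equals $n-4$.
\end{Theorem}

\begin{Remark}
In this example \eqref{head} holds in distributions across $\Sigma$, the drift lies in $H^1$, and every weighted identity obtained by testing the pressure equation is available. Nevertheless $\Theta_+$ is unbounded. In 5D the construction gives $\Theta_+\notin L^{5/2}_{loc}$. Hence the renormalized head-pressure property of \cite{CWWYY}, which includes $\Theta_+^{3/4}\in H^1_{loc}$, does not follow from (i)--(iii).
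\end{Remark}

Second, we turn to the Liouville problem in $\R^3$. It asks whether a solution of \eqref{SNS} with $\nabla u\in L^2$ and $u\to0$ at infinity must vanish \cite[Remark X.9.4]{Ga}. Galdi's criterion $u\in L^{9/2}$ and the sign condition $\Theta\le0$ follow from (ii) and (iii), and many later criteria are built on the head pressure; see \cite{CW,Ch,KTW}. Our construction also works at infinity.

\begin{Theorem}\label{thm:liouville}
For every sufficiently small $\sigma>0$ there is a smooth solution of the steady Navier-Stokes inequality in $\R^3$ with
\[
0<\int_{\R^3}|\nabla u|^2dx<\infty,\qquad |u(x)|^2+|\pi(x)|\le C(1+|x|)^{-1-\sigma}.
\]
\end{Theorem}

\begin{Remark}
The force $g$ is not zero in our examples, so we settle neither problem for the equations \eqref{SNS}. The theorems show that a proof of regularity in 5D or 6D, of a uniform dimension bound below $n-4$, or of the Liouville property in 3D must use information from the momentum equation beyond (ii) and (iii).
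\end{Remark}

The mechanism is as follows. By \eqref{head}, energy flows down through the level sets of $\Theta$, and the flux through $\{\Theta=k\}$ must increase with $k$. A singularity therefore needs a source of energy at $\Theta=+\infty$. We carry the flux by small, rapid oscillations of the speed. An oscillation of $\Theta$ with slope $a$ dissipates $a^2/|u|^2$, and the total cost is finite if the oscillations are placed where $|\Theta|\ll|u|^2$. A sink of equal strength at $\Theta=-\infty$ then hides the source from \eqref{LEI}.

From Scheffer \cite{Sch1} we take the use of axisymmetric fields with swirl, and of cut-offs which make $u\cdot\Delta u$ positive near the edge of the support. The oscillations are in the spirit of Nash's corrugations \cite{Na} and of convection-enhanced diffusion \cite{FP}. The relative size of velocity and head pressure appears in Chae's Liouville criteria \cite{Ch}.

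Section 2 contains the notation and the technical lemmas. In Section 3 we build a singular swirling flow, and in Section 4 we correct it and prove Theorem \ref{thm:main}. Theorem \ref{thm:liouville} is proved in Section 5, and Proposition \ref{prop:partial} in Section 6.

We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ for a two-sided bound. Constants may depend on parameters already fixed and on the number of derivatives, but never on the point or the scale.

\section{Notations and some technical lemmas}

Let $n=3$ or $5$. Write $x=(y,z)\in\R^2\times\R^{n-2}$, $\rho=|y|$, $e_\rho=(y,0)/\rho$ and $e_\varphi=(-y_2,y_1,0)/\rho$. Let $e_i$ be the direction of $z_i$, and let $\partial_1=\partial/\partial z_1$. All scalar functions that we construct depend only on $(\rho,z)$. A vector field is \emph{meridional} if it is a combination of $e_\rho$ and the $e_i$ with such coefficients.

For $q\ge0$ put
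\[
U[q]=\sqrt{2q}\,e_\varphi,\qquad H[q]=U[q]\cdot\Delta U[q]=\Delta q-\frac{|\nabla q|^2}{2q}-\frac{2q}{\rho^2}.
\]
The field $U=U[q]$ is solenoidal and $U\cdot\nabla U=-2qe_\rho/\rho$, so its pressure equation is
\begin{equation}\label{pair}
\Delta p=\dv(2q\,e_\rho/\rho)=2\rho^{-1}\partial_\rho q .
\end{equation}
We call a solution $(q,p)$ with $q\ge0$ a \emph{swirl pair}, and we write $\theta=q+p$. Equation \eqref{pair} is linear, and for any function $P$ it is solved by
\begin{equation}\label{potential}
q=\tfrac12\big(P_{\rho\rho}-\rho^{-1}P_\rho+\Delta_zP\big),\qquad p=\rho^{-1}P_\rho .
\end{equation}

\begin{Lemma}\label{lem:split}
Let $(q,p)$ be a swirl pair and $V$ a solenoidal meridional field, with $U[q],V\in H^1_{loc}$. Let $p_V(\rho,z)$ solve $-\Delta p_V=\dv\dv(V\otimes V)$, and put $\theta_V=\frac12|V|^2+p_V$. Then $u=U[q]+V$ and $\pi=p+p_V$ satisfy Definition \ref{def}(ii). Wherever they are smooth,
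\begin{equation}\label{defect}
u\cdot(\Delta u-u\cdot\nabla u-\nabla\pi)=H[q]-V\cdot\nabla\theta+V\cdot\Delta V-V\cdot\nabla\theta_V ,
\end{equation}
and there \eqref{LEI} is equivalent to the nonnegativity of \eqref{defect}.
\end{Lemma}

\begin{proof}
By averaging, it suffices to use test functions $\phi(\rho,z)$. For these $\nabla^2\phi(e_\varphi,V)=0$, so the pressure equation has no cross term. Further, $\Theta=\theta+\theta_V$, $e_\varphi\cdot\nabla\Theta=0$, $\Delta V$ is meridional, and $\Delta U[q]$ is parallel to $e_\varphi$. This gives \eqref{defect}. The last claim is an integration by parts.
\end{proof}

In our examples $V$ is much smaller than $U[q]$, so the task is to make $H[q]-V\cdot\nabla\theta$ positive. The next two lemmas move this quantity along the level sets of $\theta$. We call a smooth meridional field $G$ \emph{tangent} if $G\cdot\nabla\theta=0$, and $\nabla\theta\ne0$ on $\supp G$.

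\begin{Lemma}\label{lem:tangent}
Let $G$ be tangent, $B=(\nabla\theta\otimes G-G\otimes\nabla\theta)/|\nabla\theta|^2$, and $v[G]_i=\sum_j\partial_{x_j}B_{ij}$. Then $v[G]$ is solenoidal and meridional, and
\[
v[G]\cdot\nabla\theta=\dv G,\qquad \theta\,v[G]=G+\dv(\theta B).
\]
\end{Lemma}

\begin{proof}
The matrix $B$ is antisymmetric, is equivariant under rotations and reflections of $y$, and satisfies $B\nabla\theta=-G$.
\end{proof}

In the next lemma, arcs and balls are taken in the half-space of the variables $(\rho,z)$.

\begin{Lemma}\label{lem:arc}
Let an arc of length at most $L$ join $x_0$ to $x_1$ in a level set of $\theta$. Suppose that in its $1/L$-neighborhood $1/L\le\rho\le L$, $|\nabla\theta|\ge1/L$ and $|\nabla^j\theta|\le L_j$ for all $j\ge1$. Then there is a tangent field $G$, supported in this neighborhood, with
\[
\dv G\le-1\ \text{ in }B_c(x_0)\setminus B_{1/L}(x_1),\qquad \dv G\le0\ \text{ outside }B_{1/L}(x_1).
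\]
The number $c>0$ and the $C^j$ norms of $G$ are controlled by $L$ and the $L_j$.
\end{Lemma}

\begin{proof}
Near each point of the arc, $\theta$ and $n-2$ of the coordinates $(\rho,z)$, denoted by $\xi$, form a chart of controlled size. If $dx=J\,d\theta\,d\xi$, then $J^{-1}Y\cdot\partial_\xi$ is tangent and has divergence $J^{-1}\dv_\xi Y$. Suppose $f$ is supported in a coordinate box and $\int Jf\,d\xi=0$ for each value of $\theta$. Successive integration in the variables $\xi$ then writes $f$ as the divergence of a tangent field supported in the box.

Choose a controlled number of points on the arc, from $x_0$ to $x_1$, and small bumps $\beta_i\ge0$ centered at them, so that consecutive bumps lie in a common box. Put
\[
f_i=\chi(\theta)\beta_i/n_i(\theta),\qquad n_i(k)=\int_{\{\theta=k\}}\beta_i|\nabla\theta|^{-1}d\mathcal H^{n-1}.
\]
Here $\chi\ge0$ equals $1$ near $\theta(x_0)$, and its support is so short that all $n_i$ are bounded below on it. Each difference $f_{i+1}-f_i$ is the divergence of a tangent field. A large multiple of the sum of these fields is the required $G$.
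\end{proof}

To move energy across level sets we need oscillations. Let $d>0$ be a smooth function on an open set, with $|\nabla^jd|\lesssim d^{1-j}$ and with either $d\le1$ or $d\ge1$ throughout. Put $\Lambda=\max(d,1/d)$. Our constructions depend on a small parameter $\sigma>0$. We say that $f$ is \emph{tame of degree $s$}, and write $f\in T(s)$, if
\[
|\nabla^jf|\le C_j\Lambda^{N_j\sigma}d^{s-j}\qquad(j\ge0).
\]
Here $C_j$ may depend on $\sigma$, but $N_j$ does not. Only finitely many derivatives enter the final estimates, and $N$ denotes a constant determined by finitely many of the $N_j$.

\begin{Lemma}[Corrugation]\label{lem:corr}
Let $0<\kappa<\frac12$. Let $(q,p)$ be a smooth swirl pair, $a\in T(-b-1)$ a function, and $v\in T(-1)$ a solenoidal meridional field. Suppose that on $\supp a$
\[
\rho\approx d,\qquad q\approx d^{-b},\qquad q,\theta\in T(-b),\qquad 1/\theta_\rho\in T(b+1).
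\]
Put
\[
\cE[a]=\frac1\rho\,\partial_\rho\Big(\frac{\rho a^2}{\theta_\rho}\Big)-\frac{a^2}{2q}.
\]
Assume that $\sigma$ is small in terms of $\kappa$ and the $N_j$. Then for every $0<\tau<1$ there are a smooth swirl pair $(\tilde q,\tilde p)$ and a smooth solenoidal meridional field $V$, equal to $(q,p)$ and $v$ outside $\supp a$, with the following properties, where $\tilde\theta=\tilde q+\tilde p$.

(a) $\tilde q\ge q/2$, $\ |\tilde q-q|+|\tilde p-p|\le\tau d^{-b}$, and $|\nabla(\tilde q-q)|\lesssim|a|+d^{-b-1}$.

(b) $|\nabla^jV|\lesssim\Lambda^{(j+2)\kappa}d^{-1-j}$ for $j=0,1,2$.

(c) $H[\tilde q]-V\cdot\nabla\tilde\theta\ge H[q]-v\cdot\nabla\theta+\cE[a]-\tau d^{-b-2}1_{\supp a}$.

(d) For each $i$, $(\tilde\theta V-\theta v)\cdot e_i=\partial_1g_1+g_2$, where $g_1,g_2$ are supported in $\supp a$ and $|g_1|+d|g_2|\lesssim d^{-b}$.

If the data are symmetric under $z_1\mapsto-z_1$, the result can be taken symmetric.
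\end{Lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\chi(2^{-j}d)^2=1$. For a large constant $\lambda_0$ put
\[
a_j=\chi(2^{-j}d)\,a,\qquad \nu_j=\lambda_02^{\kappa|j|-j},\qquad P=-2\sqrt2\sum_j\nu_j^{-3}a_j\cos(\nu_jz_1).
\]
Let $(q',p')$ be given by \eqref{potential}, and let $\theta'=q'+p'$, $\tilde q=q+q'$, $\tilde p=p+p'$. For a function $\psi$ define the solenoidal meridional field
\[
w[\psi]=\rho^{-1}(\partial_1\psi\,e_\rho-\partial_\rho\psi\,e_1).
\]

To shorten the formulas, rescale so that $d\approx1$ at the point considered, and keep the original value of $\Lambda$. Put $\lambda=\lambda_0\Lambda^\kappa$. At most two consecutive indices $j$ contribute, and $\nu_{j+1}/\nu_j=2^{-1\pm\kappa}$. Hence every nonzero frequency $\nu$ of the form $\pm\nu_j$ or $\pm\nu_j\pm\nu_{j'}$ has $|\nu|\approx\lambda$. Let $\cW_m$ stand for any sum of terms $\lambda^mfe^{i\nu z_1}$ with such $\nu$, where $f$ is supported in $\supp a$ and tame uniformly in $\lambda_0$. Let $\cO$ stand for any term bounded by $C\Lambda^{N\sigma}/\lambda$, with $C$ independent of $\lambda_0$. If $N\sigma\le\kappa$, then $\cO$ is uniformly small for large $\lambda_0$.

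The derivative $\partial_1$ raises $m$ by one, and the other derivatives preserve it. Both $q'$ and $\theta'$ have the form
\[
\sqrt2\sum_j\nu_j^{-1}a_j\cos(\nu_jz_1)+\cW_{-2}.
\]
This gives (a). It also shows that $(\partial_1q')^2$ and $\partial_1q'\,\partial_1\theta'$ both have the form $a^2+\cW_0+\lambda^{-1}f$ with $f$ tame. Therefore
\begin{equation}\label{c1}
H[\tilde q]=H[q]+\partial_1^2q'-\frac{a^2}{2q}+\cW_0+\cO .
\end{equation}
Set $\psi_0=\rho\,\partial_1q'/\theta_\rho$, which is a $\cW_0$. Then
\begin{equation}\label{c2}
w[\psi_0]\cdot\nabla\theta=\partial_1^2q'+\cW_0,\qquad v\cdot\nabla\theta'=\cW_0 .
\end{equation}
Moreover $\psi_0\,\partial_\rho\theta'=\cW_{-1}+\lambda^{-1}f$ with $f$ tame, so
\begin{equation}\label{c3}
w[\psi_0]\cdot\nabla\theta'=\frac1\rho\Big[\partial_1(\psi_0\,\partial_\rho\theta')-\partial_\rho(\psi_0\,\partial_1\theta')\Big]
=-\frac1\rho\,\partial_\rho\Big(\frac{\rho a^2}{\theta_\rho}\Big)+\cW_0+\cO .
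\end{equation}
By \eqref{c1}--\eqref{c3},
\[
H[\tilde q]-(v+w[\psi_0])\cdot\nabla\tilde\theta=H[q]-v\cdot\nabla\theta+\cE[a]+\sum_\nu f_\nu e^{i\nu z_1}+\cO ,
\]
where the sum is a real, globally defined $\cW_0$. Put
\[
\psi_1=\sum_\nu\frac{\rho f_\nu}{i\nu\theta_\rho}e^{i\nu z_1},\qquad V=v+w[\psi_0+\psi_1].
\]
Since $\psi_1$ is a $\cW_{-1}$, we have $w[\psi_1]\cdot\nabla\tilde\theta=\sum f_\nu e^{i\nu z_1}+\cO$. This proves (c) for large $\lambda_0$, which we now fix.

Next, $|\nabla^jV|\lesssim\Lambda^{N\sigma}\lambda^{j+1}$ for $j\le2$, which is (b). The $z$-components of $V-v$ are $\cW_0$. Hence $(\tilde\theta V-\theta v)\cdot e_i=\cW_0+\cO=\partial_1\cW_{-1}+\cO$, which is (d). Finally, for symmetric data $\tilde q$ and $\tilde p$ are even in $z_1$, and we may average $V$ with its reflection.
\end{proof}

\section{The background flow}

In this section and the next, $n=5$ and $z=(z_1,z_\perp)\in\R\times\R^2$. Fix $0<D<1$ and put
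\begin{equation}\label{param}
\kappa=\frac{1-D}{20},\qquad b=\frac{3-D}{1+\sigma}.
\end{equation}
We take $\sigma>0$ so small that $b>2+8\kappa$ and that Lemma \ref{lem:corr} applies in Section 4. This is not circular, because the exponents $N_j$ occurring there are absolute.

Let $K_0\subset[0,1]$ be the standard Cantor set with two pieces of ratio $2^{-1/D}$, and let $K=\bigcup_{j\ge0}\pm2^{j/D}K_0$. We regard $K$ as a subset of the $z_1$-axis, in $\R^3$ or in $\R^5$. Its complementary intervals on the axis, the \emph{gaps}, are bounded. The measure $\mu=\mathcal H^D|_K$ satisfies $\mu(B_s(\omega))\approx s^D$ for all $\omega\in K$ and $s>0$. For $z\in\R^3\setminus K$ define
\[
A(z)=\int|z-\omega|^{-b-D}d\mu(\omega),\qquad d=A^{-1/b}.
\]
Then $d\approx\dist(z,K)$ and $|\nabla^jd|\lesssim d^{1-j}$. For $\omega\in K$ and $0<\ell\le s$,
\begin{equation}\label{vol}
\big|\{z\in\R^3:\ |z-\omega|<s,\ d(z)<\ell\}\big|\lesssim s^D\ell^{3-D}.
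\end{equation}
Put $\xi=\frac12|z_\perp|^2$. Differentiation under the integral gives
\begin{equation}\label{A}
-\partial_\xi A\approx d^{-b-2},\qquad\text{and}\qquad \partial_1^2A\approx d^{-b-2}\ \text{ on }\{z_\perp=0\}.
\end{equation}
For a small $\varepsilon>0$ we use the variable $t=\rho/(\varepsilon d(z))$.

\begin{Proposition}\label{prop:back}
There are $\varepsilon,\delta,c_0>0$, $t_2\in(1+\delta,2)$ and a swirl pair $(q,p)$ on $\R^5$, smooth outside $K$, with $q=0$ outside $\{1<t<3\}$, such that the following holds for
\[
\cS=\{1+\delta\le t\le3-\delta\},\qquad \cF=\{1+\delta<t<t_2\}.
\]

(i) $|U[q]|+d|\nabla U[q]|\lesssim d^{-b/2}$, and $H[q]\ge0$ outside $\cS$. On $\cS$ we have $q\approx d^{-b}$ and $|\nabla^jq|+|\nabla^j\theta|\lesssim d^{-b-j}$.

(ii) $\theta_\rho\approx d^{-b-1}$ in $\cF$. For each $z\notin K$, the function $\theta(\cdot,z)$ takes in $\cF$ every value $k$ with $|k|\le c_0d^{-b}$.

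(iii) Let $0<c_1<c_0$ and
\[
\cT=\{x\in\cF:\ \dist(z_1,K)\le|z_\perp|,\ |\theta|\le c_1d^{-b}\}.
\]
There is a tangent field $G_1$ supported in $\cS$, with $|\nabla^jG_1|\lesssim d^{-b-1-j}$ and with $|\nabla\theta|\gtrsim d^{-b-1}$ on its support, such that
\[
H[q]-\dv G_1\gtrsim d^{-b-2}\qquad\text{on }\cS\setminus\cT .
\]
\end{Proposition}

\noindent{\it Proof.} There are five steps. In the first three, the constants are independent of small $\varepsilon$.

\step{Step I: The profile.} Let
\[
q_*(t)=t^{-2}\exp\Big(-\frac1{(t-1)(3-t)}\Big)1_{(1,3)}(t),\qquad p_*(t)=-\int_t^\infty\frac{2q_*(s)}{s}\,ds,\qquad \theta_*=q_*+p_* .
\]
Since $\theta_*'=t^{-2}(t^2q_*)'$, we have $\theta_*'>0$ on $(1,2)$, $\theta_*'<0$ on $(2,3)$, and $\theta_*''(2)<0$. Also $\theta_*(1)<0=\theta_*(3)$. So $\theta_*$ has a single zero $t_0$ in $(1,3)$, and $t_0<2$. Fix $t_0<t_1<t_2<2$.

Put $q_0=A(z)q_*(t)$ and $s_*=\sqrt{q_*}$. Then
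\[
H[q_0]=\frac{2As_*}{(\varepsilon d)^2}\Big[(1+\varepsilon^2t^2|\nabla d|^2)s_*''+O(|s_*'|+s_*)\Big].
\]
The ratio $s_*''/(|s_*'|+s_*)$ tends to $+\infty$ at both ends of $(1,3)$. Hence there is $\delta>0$, independent of $\varepsilon$, with $1+2\delta<t_0$ and
\begin{equation}\label{edge}
H[q_0]\gtrsim q_*(t)\,d^{-b-2}\qquad\text{for }t\notin[1+2\delta,3-2\delta].
\end{equation}

\step{Step II: The pressure.} Let $\Gamma$ be the fundamental solution of $-\Delta$ in $\R^5$, and put
\[
p_0=-\nabla\Gamma*(2q_0e_\rho/\rho),\qquad\theta_0=q_0+p_0 .
\]
By \eqref{vol}, for any $z^0\notin K$,
\begin{equation}\label{far}
\int_{\{|z-z^0|<s\}}\frac{q_0}{\rho}\,dx\lesssim\varepsilon s^{4-b}\qquad\text{if }s\gtrsim d(z^0).
\end{equation}
So the convolution converges, and $(q_0,p_0)$ is a swirl pair. We claim that on $\cS$
\begin{equation}\label{model}
\theta_0=A(z)\big(\theta_*(t)+e(t,z)\big),\qquad \sup_{\cS}d^{\,j}|\partial_t^i\nabla_z^je|\to0\quad\text{as }\varepsilon\to0,\quad i,j\ge0 .
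\end{equation}

Fix $z^0$ and rescale so that $d(z^0)=1$. Let $\chi(z)$ be a cut-off equal to $1$ near $z^0$ and supported where $d\approx1$. By \eqref{far}, near $z=z^0$ the contribution of $(1-\chi)q_0$ to $p_0$ is $O(\varepsilon)$, with all derivatives. At the point $(\varepsilon Y,z)$, the contribution of $\chi q_0$ is
\[
-\int_{\R^2}\int_{\R^3}\nabla_Y\Gamma(Y-Y',\zeta)\cdot F(Y',z+\varepsilon\zeta)\,d\zeta\,dY',\qquad
F(Y,z)=2\chi A\,q_*\Big(\frac{|Y|}{d}\Big)\frac{Y}{|Y|^2}.
\]
The field $F$ is smooth, compactly supported and independent of $\varepsilon$. The kernel is locally integrable and is $O(|\zeta|^{-4})$. So this expression converges to its value at $\varepsilon=0$, with all derivatives in $(Y,z)$ and uniformly in $z^0$. At $\varepsilon=0$, integration in $\zeta$ produces the gradient of the planar fundamental solution. Near $z^0$, $F$ is the $Y$-gradient of $Ap_*(|Y|/d)$, which has compact support in $Y$. The limit is therefore $Ap_*(t)$, and \eqref{model} follows.

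\step{Step III: The level sets.} In this step we use the variables $(t,z)$ and the metric $|dt|^2+|dz|^2/d(z)^2$. Call $\vartheta=A(\theta_*+e)$ \emph{admissible} if it is invariant under rotations of $z_\perp$ and the suprema in \eqref{model} with $i+j\le2$ lie below a small threshold. By \eqref{A}, the threshold can be chosen so that every admissible $\vartheta$ has these properties.
\begin{itemize}
\item For $1+\delta\le t\le t_2$, we have $\partial_t\vartheta\approx d^{-b}$.
\item For $t_1\le t\le3-\delta$, we have $\vartheta\approx d^{-b}$ and $-\partial_\xi\vartheta\approx d^{-b-2}$. If also $z_\perp=0$, then $\partial_1^2\vartheta\approx d^{-b-2}$.
\item In $\cS$ there is exactly one critical point over each gap $I$, and there are no others. It is nondegenerate and close to $(2,z_I)$, where $z_I$ minimizes $A$ on $I$. At distance at least $\delta'$ from the critical points, the gradient is at least $c(\delta')d^{-b}$.
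\end{itemize}
The last property holds for $A\theta_*$ by \eqref{A}, uniformly in $I$, and it is stable under small $C^2$ perturbations.

\smallskip
\emph{Claim. Let $x_0$ have $1+2\delta\le t\le3-2\delta$ and distance at least $\delta'$ from the critical points. Then a level arc of $\vartheta$ joins $x_0$ to a point $x_1$ at which $t\le\frac12(t_1+t_2)$, $z_1\in K$ and $|\vartheta|\le\frac12c_1d^{-b}$. The arc lies in $\{1+\frac32\delta\le t\le3-2\delta\}$. Its length is bounded above, and its distance from the critical points is bounded below, in terms of $\delta'$ and $c_1$.}
\smallskip

Let $k=\vartheta(x_0)$, and suppose first that $t>t_1$. In $\{t_1\le t\le3-\delta\}$ the level set is a graph $\xi=\xi(t,z_1)$ over $\{\vartheta(t,z_1,0)\ge k\}$, where $\vartheta(t,z_1,0)=+\infty$ for $z_1\in K$. On this graph $d\approx k^{-1/b}$.

If $z_1$ lies in a gap $I$, let $m(t)$ be the minimum point of the strictly convex function $\vartheta(t,\cdot,0)$ on $I$. Then $\dist(m(t),K)\approx|I|$ and $|m'(t)|\lesssim|I|$. Keep $t$ fixed and move $z_1$ away from $m(t)$ until it reaches $K$. It travels a Euclidean distance $\lesssim d$. Along this leg both $|z_1-m(t)|$ and $|z_\perp|$ increase. So the leg has bounded length and stays away from the critical points. Now $z_1\in K$ and $|z_\perp|\approx d$, and we lower $t$ to $t_1$ along the graph, with $z_1$ fixed.

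It remains to treat $t\le t_1$. The first leg above, applied to $A$ in place of $\vartheta$, brings $z$ along a level set of $A$ to a point with $z_1\in K$. Then we decrease $|z_\perp|$ by a bounded factor, until $|k|\le\frac12c_1A$. Along this path $|k|/A$ does not increase. Hence $\theta_*(t)+e(t,z)=k/A(z)$ has a unique solution $t\in[1+\frac32\delta,\frac12(t_1+t_2)]$, and the path lifts to the level set. The claim is proved.

\step{Step IV: The saddle points.} Fix $\varepsilon$ so small that $\theta_0$ is admissible with half the threshold. Let $c_I$ be its critical points. We return to the variables $(\rho,z)$. We have $\partial_1|_\rho=\partial_1|_t-t\,d^{-1}(\partial_1d)\,\partial_t$, and $\partial_1d(c_I)\to0$ uniformly as $\varepsilon\to0$. So we may also assume
\begin{equation}\label{convex}
\partial_1^2\theta_0(c_I)\gtrsim d(c_I)^{-b-2}.
\end{equation}
No meridional field can help at a critical point, so we must make $H$ itself positive there.

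For $M>1$ choose $f\in C_c^\infty(\R\times\R^3)$, radial in $z_\perp$, with $1+\partial_1f>0$ everywhere and $f=(M-1)z_1$ near $0$. For small $h>0$ put $h_I=h\,d(c_I)$, and define a diffeomorphism of the $(\rho,z)$ half-space by
\[
\Psi(x)=x+\sum_Ih_I\,f\Big(\frac{x-c_I}{h_I}\Big)e_1 .
\]
The summands have disjoint supports, located near $t=2$. Put
\[
q_1=\theta_0\circ\Psi-\theta_0,\qquad p_1=-\nabla\Gamma*(2q_1e_\rho/\rho),\qquad (q,p)=(q_0+q_1,\,p_0+p_1).
\]
Since $\nabla\theta_0(c_I)=0$, we have $|\nabla^jq_1|\le C_Mh^{2-j}d^{-b-j}$. In $\R^5$ each piece of $q_1$ is supported in a tube of radius $O(h_I)$ around a circle, and the integral of $|x-x'|^{-4}$ over this tube is $O(h_I)$. A point of $\cS$ is near only boundedly many tubes, and the others are handled by \eqref{far}. Hence
\[
|\nabla^jp_1|\le C_Mh^{\min(2,\,3-j)}d^{-b-j}\qquad\text{on }\cS .
\]
It follows that
\[
\theta=\vartheta\circ\Psi,\qquad\text{where}\quad\vartheta=\theta_0+p_1\circ\Psi^{-1}.
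\]
After rescaling, $p_1\circ\Psi^{-1}$ is $O(h^2)$ in $C^1$ and $O(h)$ in $C^2$. So for small $h$ the function $\vartheta$ is admissible, and the critical points of $\theta$ in $\cS$ lie within $O(h^2d)$ of the $c_I$.

On a ball $B_I$ with center $c_I$ and radius $c_Mh_I$, the map $\Psi$ is the dilation of the $z_1$-direction by the factor $M$. There
\[
H[q]=H[q_0]+(M^2-1)\,\partial_1^2\theta_0(c_I)+O(C_Mh\,d^{-b-2}).
\]
By \eqref{convex} we can fix $M$ large, and then $h$ small, so that
\begin{equation}\label{saddle}
H[q]\ge d^{-b-2}\quad\text{on every }B_I ,
\end{equation}
and so that the critical points of $\theta$ in $\cS$ lie in the balls $\frac12B_I$. Statements (i) and (ii) follow from \eqref{edge}, the bounds for $q_1$ and $p_1$, and the admissibility of $\vartheta$, since $\theta=\vartheta$ in $\cF$.

\step{Step V: The field $G_1$.} Let $\mathcal D=\{1+2\delta\le t\le3-2\delta\}\setminus\bigcup_IB_I$. For $x_0\in\mathcal D$, apply the claim to $\vartheta$ and $\Psi(x_0)$, and pull the arc back by $\Psi$. After rescaling to $d(x_0)=1$, this arc satisfies the hypotheses of Lemma \ref{lem:arc} with uniform constants. For large $L$, its $1/L$-neighborhood lies in $\cS$ and $B_{1/L}(x_1)\subset\cT$.

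Cover $\mathcal D$ by balls $B_{cd(x_0)}(x_0)$ with bounded overlap, and add the corresponding tangent fields. Each is supported within distance $Cd(x_0)$ of $x_0$, in a region where $d\approx d(x_0)$, so their supports also have bounded overlap. The divergence of the sum is nonpositive outside $\cT$, and is at most $-c\,d^{-b-2}$ on $\mathcal D\setminus\cT$. We have $|H[q]|\lesssim d^{-b-2}$ on $\cS$. By \eqref{edge} and \eqref{saddle}, $H[q]\gtrsim d^{-b-2}$ on $\cS\setminus\mathcal D$. So a large multiple of the sum satisfies (iii). \qed

\section{Interior singularities: proof of Theorem \ref{thm:main}}

Let $(q,p)$ be as in Proposition \ref{prop:back}. We work in $\{0<d<d_0\}$ with $d_0$ small, so that $\Lambda=1/d$. The remaining deficit lies in $\cT$.

\step{Step I: The energy supply.} In $\cF$ we use the coordinates $(k,z)$, where $k=\theta$. Then $dx=J\,dk\,dz$ with $J=2\pi\rho/\theta_\rho\approx d^{b+2}$. Given $Y(k,z)\in\R^3$ and $E(k,z)\ge0$, let $G_2=J^{-1}Y\cdot\partial_z$ and $a=\sqrt{E/J}$. The field $G_2$ is tangent, and
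\begin{equation}\label{flank}
J\big(\cE[a]-\dv G_2\big)=\partial_kE-\frac{E}{2q}-\dv_zY .
\end{equation}

Choose a smooth $\eta\ge0$ on $\R^3$ with integral $1$, supported in $\{\frac12\le|z_\perp|\le4,\ |z_1|\le4\}$ and positive on $\{1\le|z_\perp|\le2,\ |z_1|\le3\}$. Put
\[
\eta_\ell=\ell^{-3}\eta(\cdot/\ell),\qquad m_\ell=\eta_\ell*\mu,\qquad X_\ell=(z\eta_\ell)*\mu .
\]
Both $m_\ell$ and $X_\ell$ are supported in $\{d\approx\ell\}$, and
\begin{equation}\label{mX}
\dv X_\ell=-\ell\,\partial_\ell m_\ell,\qquad |\nabla^jm_\ell|+\ell^{-1}|\nabla^jX_\ell|\lesssim\ell^{D-3-j}.
\end{equation}
The same bounds hold after applying powers of $\ell\partial_\ell$. Moreover,
\begin{equation}\label{lower}
m_\ell(z)\gtrsim\ell^{D-3}\qquad\text{if }\dist(z_1,K)\le|z_\perp|\text{ and }\tfrac12|z_\perp|\le\ell\le|z_\perp| .
\end{equation}

To each level $k\neq0$ we attach two lengths,
\[
r=r(k)=(c_2/|k|)^{1/b},\qquad \varrho=\varrho(k)=r^{1+\sigma}.
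\]
Here $c_2$ is so small that $|k|\le\frac12c_0d^{-b}$ on the supports of $m_\ell$ and $X_\ell$ whenever $\ell\le r(k)$. Next fix $c_1$ so small that $|z_\perp|\le r(k)$ on $\cT$, and let $G_1$ be the field from Proposition \ref{prop:back}(iii). By \eqref{param},
\begin{equation}\label{key}
\varrho^{\,b}=r^{3-D}=(c_2/|k|)^{1+\sigma},
\end{equation}
which is integrable at $k=\pm\infty$. For a large constant $L_1$ define
\[
\gamma(k)=1-L_1\operatorname{sgn}(k)\int_{|k|}^\infty r(s)^{3-D}ds .
\]
Then $\gamma'=L_1r^{3-D}$, and $\gamma\to1$ as $k\to\pm\infty$. Put
\[
E_1=\gamma\,m_\varrho,\qquad
Y_1=r^{3-D}\int_\varrho^rX_\ell\frac{d\ell}{\ell}-\int_0^r\ell^{2-D}X_\ell\,d\ell,\qquad
Y_2=-\gamma\,\frac{\varrho'}{\varrho}X_\varrho .
\]
Choose $k_0$ so that $\frac12\le\gamma\le2$ and $r<1$ for $|k|\ge k_0$. If $d_0$ is small, then for $|k|\le2k_0$ we have $E_1=0$ and $Y_2=0$, and $Y_1$ is independent of $k$. So all three extend smoothly across $k=0$. By \eqref{mX},
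\[
\dv_zY_1=r^{3-D}m_\varrho-(3-D)\int_0^r\ell^{2-D}m_\ell\,d\ell,\qquad \dv_zY_2=\gamma\,\partial_k(m_\varrho).
\]
Hence
\[
\partial_kE_1-\frac{E_1}{2q}-\dv_z(Y_1+Y_2)=\Big((L_1-1)r^{3-D}-\frac{\gamma}{2q}\Big)m_\varrho+(3-D)\int_0^r\ell^{2-D}m_\ell\,d\ell .
\]
On the support of $m_\varrho$ we have $1/q\approx\varrho^b=r^{3-D}$. So the first term is nonnegative once $L_1$ is large. The second term is nonnegative, and by \eqref{lower} it is bounded below by a positive constant on $\cT$.

We add a small term to obtain a smooth square root. Take $0\le\chi\in C_c^\infty(0,\infty)$ such that $\chi(d/\ell)=1$ on $\supp m_\ell$ for all $\ell$, and set
\[
Y=L_2(Y_1+Y_2),\qquad E=L_2E_1+|k|^{1-\sigma}\chi(d/\varrho)^2=\chi(d/\varrho)^2\big(L_2\gamma m_\varrho+|k|^{1-\sigma}\big).
\]
The added term changes \eqref{flank} by $O(|k|^{-\sigma})$ on $\{d\approx\varrho\}$, which tends to $0$ with $d_0$. For small $d_0$, both $E$ and $Y$ are supported in $\{|k|\le\frac12c_0d^{-b}\}$. So $a$ and $G_2$ extend smoothly by zero outside $\cF$.

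Let $v=v[G_1+G_2]$. On $\cT$ we have $J(H[q]-\dv G_1)\ge-C$. Taking $L_2$ large and then $d_0$ small, we deduce from Proposition \ref{prop:back}(iii), Lemma \ref{lem:tangent} and \eqref{flank} that
\begin{equation}\label{relaxed}
H[q]-v\cdot\nabla\theta+\cE[a]\gtrsim d^{-b-2}\qquad\text{on }\cS\cap\{d<d_0\}.
\end{equation}

\step{Step II: The inequality away from $K$.} We check tameness. Wherever $E$ or $Y$ depends on $k$, we have $\varrho\lesssim d\lesssim r$, and therefore
\begin{equation}\label{krange}
\Lambda^{-3\sigma}d^{-b}\lesssim|k|\lesssim d^{-b}.
\end{equation}
A derivative in $k$ costs a factor $1/|k|$, and a derivative in $z$ costs a factor $1/d$. Also $d^{D-3}=\Lambda^{b\sigma}d^{-b}$. On $\supp E$ we have $L_2\gamma m_\varrho+|k|^{1-\sigma}\gtrsim\Lambda^{-6\sigma}d^{-b}$. With Proposition \ref{prop:back}, these facts give
\[
Y\in T(1),\qquad \sqrt E\in T(-b/2),\qquad a,\,G_2\in T(-b-1),\qquad v\in T(-1),
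\]
with absolute exponents $N_j$. Apply Lemma \ref{lem:corr} with small $\tau$. By \eqref{relaxed} we obtain $(\tilde q,\tilde p)$ and a field $V$, supported in $\cS$, such that
\begin{equation}\label{strict}
H[\tilde q]-V\cdot\nabla\tilde\theta\gtrsim d^{-b-2}\qquad\text{on }\cS\cap\{d<d_0\}.
\end{equation}

Let $R$ be so small that $d<d_0$ in $B_{2R}\subset\R^5$. Let $p_V=\mathcal R_i\mathcal R_j(1_{B_{2R}}V_iV_j)$, where the $\mathcal R_i$ are the Riesz transforms. In $B_R$ define
\[
u=U[\tilde q]+V,\qquad \pi=\tilde p+p_V .
\]
For $x\in\cS\cap B_R$, split $V\otimes V$ by a smooth cut-off at distance $cd(x)$ from $x$. For the near part use the $C^2$ bound in Lemma \ref{lem:corr}(b). For the far part use $\int_{B_s(x)\cap B_{2R}}|V|^2\lesssim s^{3-4\kappa}$ for $s\gtrsim d(x)$, which follows from \eqref{vol}. We get, uniformly in $R$,
\begin{equation}\label{pV}
|\theta_V|+d|\nabla\theta_V|\lesssim d^{-2-6\kappa},\qquad |V\cdot\Delta V|+|V\cdot\nabla\theta_V|\lesssim d^{-4-8\kappa}\qquad\text{on }\cS\cap B_R .
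\end{equation}
Since $b>2+8\kappa$, \eqref{strict} and \eqref{pV} show that \eqref{defect} is positive on $\cS\cap B_R$ if $R$ is small. Outside $\cS$ it equals $H[q]\ge0$. Thus \eqref{LEI} holds for test functions supported in $B_R\setminus K$.

\step{Step III: Finite energy.} By \eqref{vol} and \eqref{param},
\begin{equation}\label{shell}
\int_{B_R\cap\{t\le3,\ \ell\le d\le2\ell\}}d^{-b-2}dx\lesssim\ell^{3-D-b}=\ell^{\,b\sigma}.
\end{equation}
The field $u$ vanishes for $t\ge3$. By Lemma \ref{lem:corr}(a) and (b), $|u|^2\lesssim d^{-b}$ and $|\nabla u|^2\lesssim d^{-b-2}+a^2/q$. The first term is integrable by \eqref{shell}. For the second, note that $\int_{|z|<R}E\,dz\lesssim1+|k|\varrho^{3-D}\lesssim1$. Hence, by \eqref{key},
\[
\int_{B_R}\frac{a^2}{q}\,dx\le\iint_{|z|<R}\frac Eq\,dz\,dk\lesssim\int_{|k|\ge k_0}\varrho(k)^b\,dk<\infty .
\]
Closed subsets of a line in $\R^5$ are removable for $H^1$. So $U[\tilde q]$ and $V$ belong to $H^1(B_R)\subset L^{10/3}(B_R)$, and they are solenoidal there.

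The pair $(\tilde q-q,\tilde p-p)$ is a sum of smooth solutions of \eqref{pair}, and the series for $(\tilde q-q)/\rho$ and $\tilde p-p$ converge in $L^1$. So $(\tilde q,\tilde p)$ satisfies \eqref{pair} across $K$. Lemma \ref{lem:split} now gives Definition \ref{def}(ii) in $B_R$. The Calder\'on-Zygmund inequality and Weyl's lemma give $\pi\in L^{5/3}_{loc}(B_R)$.

\step{Step IV: The inequality across $K$.} Let $0\le\phi\in C_c^\infty(B_R)$. By averaging we may assume $\phi=\phi(\rho,z)$. Let $\zeta_\ell=\zeta(d(z)/\ell)$, where $0\le\zeta\le1$ is smooth, $\zeta=0$ on $[0,1]$, and $\zeta=1$ on $[2,\infty)$. Apply \eqref{LEI} to $\phi\zeta_\ell$ and let $\ell\to0$.

By \eqref{shell}, any integrand which is $O(d^{-b-2})$ and is supported in $\{t\le3,\ \ell\le d\le2\ell\}$ contributes $o(1)$. We call such terms negligible. They include $|u|^2(\phi\Delta\zeta_\ell+2\nabla\phi\cdot\nabla\zeta_\ell)$. By dominated convergence, it remains to prove that
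\begin{equation}\label{flux}
F_\ell=\int(\tilde\theta+\theta_V)\,\phi\,V\cdot\nabla\zeta_\ell\,dx\longrightarrow0 .
\end{equation}

The term with $\theta_V$ is negligible by \eqref{pV}. The vector $\nabla\zeta_\ell$ has only $z$-components. So Lemma \ref{lem:corr}(d) and one integration by parts allow us to replace $\tilde\theta V$ by $\theta v=G_1+G_2+\dv(\theta B)$. The term with $G_1$ is negligible. Since $B$ is antisymmetric, the term with $\dv(\theta B)$ becomes, after integration by parts, an integrand bounded by
\[
|\theta B||\nabla\phi||\nabla\zeta_\ell|\lesssim\Lambda^{N\sigma}d^{-b-1},
\]
which is negligible. Replacing $\phi(\rho,z)$ by $\phi(0,z)$ in the term with $G_2$ causes an error of the same size. Thus
\[
F_\ell=L_2\int_{\R^3}\phi(0,z)\,\nabla\zeta_\ell\cdot\Big(\int_\R(Y_1+Y_2)\,dk\Big)dz+o(1).
\]
By \eqref{vol}, $\int_{|z|<R}|\nabla\zeta_\ell|\,dz\lesssim\ell^{2-D}$. So it suffices to show that the inner integral is $o(d^{D-2})$, uniformly as $d\to0$. By \eqref{mX}, \eqref{key} and \eqref{krange},
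\[
\int|Y_1|\,dk\lesssim d^{D-2}\int_{|k|\gtrsim d^{3\sigma-b}}|k|^{-1-\sigma}dk+d^{1-b}=o(d^{D-2}).
\]
For $Y_2$, let $k(s)>0$ solve $\varrho(k)=s$, and change variables on each half-line:
\[
\int Y_2\,dk=\int_0^\infty\big[\gamma(k(s))-\gamma(-k(s))\big]X_s\,\frac{ds}{s}=o(d^{D-2}).
\]
Here we used that $\gamma$ has the same limit at $+\infty$ and at $-\infty$; this is the cancellation of the source by the sink. So \eqref{flux} holds, and \eqref{LEI} holds in $B_R$.

\step{Step V: Conclusion.} The pair $(u,\pi)$ is smooth in $B_R\setminus K$, and $|u|^2\ge2\tilde q\gtrsim d^{-b}$ on $\cS$. Hence $\Sigma=K\cap B_R$, which has dimension $D$. By Proposition \ref{prop:back}(ii), Lemma \ref{lem:corr}(a) and \eqref{pV}, for every $z$ near $K$ each of the inequalities $\pm\Theta\gtrsim d^{-b}$ holds on an interval of values of $t$ of fixed length. So $\Theta$ is unbounded above and below near each point of $\Sigma$. Since $b>2$, it also follows that $\Theta_+\notin L^{5/2}_{loc}$.

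The scaling $(u,\pi)\mapsto(su(sx),s^2\pi(sx))$ with $s=R/2$ gives the theorem for $n=5$. For $n>5$, extend $u$ by zero components, and let $(u,\pi)$ be independent of the new variables. By Fubini's theorem, Definition \ref{def} is preserved. The singular set is replaced by its product with $\R^{n-5}$. \qed

\section{The Liouville problem: proof of Theorem \ref{thm:liouville}}

Now $n=3$ and $z=z_1$. Put
\[
r=|x|,\quad \omega=z/r,\quad d=\Lambda=(1+r^2)^{1/2},\quad b=1+\sigma,\quad b'=1+2\sigma,\quad \kappa=\tfrac1{20}.
\]
All objects below are symmetric under $z\mapsto-z$.

\step{Step I: The background flow.} Let $\Delta_5=\partial_\rho^2+3\rho^{-1}\partial_\rho+\partial_z^2$. With $P=-\rho^2W$, formula \eqref{potential} becomes
\[
q=-\tfrac12\rho^2\Delta_5W,\qquad p=-2W-\rho W_\rho .
\]
Direct computation gives
\begin{align*}
W=d^{-1}:&\qquad q=\tfrac12\rho^2(5+2r^2)d^{-5},\quad \theta=-2\omega^2d^{-1}-(1-\omega^2)(2+\tfrac12r^2)d^{-5};\\
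W=r^{-s}:&\qquad \theta=\tfrac12r^{-s}\big[(s-1)(4-s)-s(5-s)\omega^2\big].
\end{align*}
For $W=\rho^2r^{-s-2}$, the function $r^s\theta$ is a polynomial in $s$ and $\omega^2$, equal to $1$ at $s=1$, $\omega=0$. Hence there is $\beta=O(\sigma)$ such that $r^{-b}+\beta\rho^2r^{-b-2}$ produces $\theta=0$ on $\{\omega=0\}$. We take
\[
W=d^{-b}+\beta\rho^2d^{-b-2}-\sigma d^{-b'} .
\]
For large $r$, uniformly in small $\sigma$,
\begin{align*}
-\theta={}&r^{-b}\omega^2\big(2+O(\sigma)\big)+r^{-b'}\big(\sigma^2(3-2\sigma)+O(\sigma\omega^2)\big)\\
&+r^{-b-2}\big(\tfrac12+O(\sigma+\omega^2+r^{-2})\big).
\end{align*}
The function $x\cdot\nabla\theta$ has the same expansion, with the three terms multiplied by $b$, $b'$ and $b+2$. On bounded sets, $\theta$ is $C^2$-close to the function produced by $W=d^{-1}$. That function is negative, has positive radial derivative for $r>0$, and has a nondegenerate minimum at $0$. So for each small fixed $\sigma$,
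\begin{equation}\label{3d}
-\Delta_5W\approx d^{-b-2},\qquad -\theta\approx d^{-b}(\omega^2+d^{-\sigma}),\qquad x\cdot\nabla\theta\approx r^2d^{-2}|\theta| .
\end{equation}
Also $|\nabla^jq|+|\nabla^j\theta|\lesssim d^{-b-j}$. With $Z=(-\Delta_5W)^{1/2}$, the field $U[q]=\rho Ze_\varphi$ is smooth, and $H[q]=\rho^2Z\Delta_5Z$.

We modify $W$ near the origin by adding $h^3W_1(x/h)$, where $W_1\in C_c^\infty$ is radial and equals $-r^4$ near $0$. This changes $Z^2$ by $O(h)$, and it changes $\theta$ by an even function which is $O(h)$ in $C^2$. Near $0$ it adds $28r^2/h$ to $Z^2$. So for small $h$, \eqref{3d} persists and $\Delta_5Z(0)>0$. Thus
\[
H[q]=\alpha_0\rho^2+O(r^4),\qquad \theta=\theta(0)+\alpha_1\rho^2+\alpha_2z^2+O(r^4),\qquad \alpha_i>0 .
\]
Let $v_0\in C_c^\infty$ be solenoidal and meridional, and equal near $0$ to a small positive multiple of $(y,-2z)$. Then there is $k_2\in(\theta(0),0)$ such that
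\begin{equation}\label{S0}
S_0:=H[q]-v_0\cdot\nabla\theta\gtrsim r^2\qquad\text{on }\{\theta\le k_2\}.
\end{equation}
Everywhere, $|S_0|\lesssim d^{-b-2}$. Fix $k_1\in(\theta(0),k_2)$.

\step{Step II: The energy supply.} By \eqref{3d}, $(k,\omega)=(\theta,\omega)\in(\theta(0),0)\times[-1,1]$ are coordinates on $\R^3\setminus\{0\}$ modulo rotations. We have $dx=J\,dk\,d\omega$ with $J=2\pi r^2/\partial_r\theta$. For $k\ge k_1$,
\begin{equation}\label{lev}
J\approx\frac{d^3}{|k|},\qquad |k|^{-1/b'}\lesssim d\lesssim|k|^{-1/b},\qquad \int_{-1}^1Jd^{-b-2}d\omega\lesssim|k|^{-b/b'} .
\end{equation}

Let $a_0=\eta(\omega d^\sigma)$, where $\eta\ge0$ is an even bump with $\eta(0)=1$ and with small support. Since $|z\theta_z|\lesssim\omega^2d^{-b}$, it follows from \eqref{3d} that on $\supp a_0\cap\{\theta\ge k_1\}$
\begin{equation}\label{eq}
\rho\approx d,\qquad \rho\,\theta_\rho\approx|k|\approx d^{-b'},\qquad q\approx d^{-b}\approx|k|^{b/b'} .
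\end{equation}
Let $\chi(k)$ be smooth and nondecreasing, with $\chi=0$ for $k\le k_1$ and $\chi=1$ for $k\ge k_2$. Put
\[
\gamma(k)=L_2\,\chi(k)\exp\big(-L_1|k|^{\sigma/b'}\big),\qquad a=\gamma(k)\,a_0\Big(\int_{-1}^1Ja_0^2\,d\omega\Big)^{-1/2}.
\]
The first term of $\cE[a]$ is the divergence of $a^2e_\rho/\theta_\rho$. The flux of this field through $\{\theta=k\}$ is $\int Ja^2d\omega=\gamma^2$. Note that $\sigma/b'-1=-b/b'$. So by \eqref{eq}, for large $L_1$,
\[
\int_{-1}^1J\cE[a]\,d\omega\ge(\gamma^2)'-C|k|^{-b/b'}\gamma^2\ge|k|^{-b/b'}\gamma^2 .
\]

Put $S=S_0+\cE[a]$ and $\bar S(k)=\int JS\,d\omega\big/\int Jd^{-b-2}d\omega$. Let $0\le\chi_1(k)\le1$ be smooth, vanish near $\theta(0)$, and equal $1$ for $k\ge k_1$. By \eqref{S0} and \eqref{lev}, $\bar S\gtrsim1$ on $\supp\chi_1$ if $L_2$ is large. Define
\[
Y=\chi_1(k)\int_{-1}^\omega J\,(S-\bar S\,d^{-b-2})\,d\omega',\qquad G=J^{-1}Y\partial_\omega,\qquad v=v_0+v[G].
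\]
The function $Y$ vanishes at $\omega=\pm1$, and $(1-\omega^2)\partial_\omega$ is a smooth field on $\R^3\setminus\{0\}$. So $G$ is a smooth tangent field, and $\dv G=\chi_1(S-\bar Sd^{-b-2})$. Since $S=S_0$ wherever $\chi_1\ne1$,
\begin{equation}\label{relaxed3}
H[q]-v\cdot\nabla\theta+\cE[a]=(1-\chi_1)S_0+\chi_1\bar S\,d^{-b-2}\gtrsim r^2d^{-b-4}\qquad\text{in }\R^3 .
\end{equation}

We check tameness. For $k\ge k_1$ we have $r\partial_r\theta\gtrsim\Lambda^{-\sigma}d^{-b}$. By \eqref{lev}, $d$ varies on each level set by a factor at most $C\Lambda^\sigma$. Therefore the change of coordinates, integration in $\omega$, and division by $|\nabla\theta|^2$ preserve tameness, with absolute exponents. The normalizing integral in $a$ is comparable to $d^{3-\sigma}/|k|$ on $\supp a$. Hence $a\in T(-b-1)$ and $v\in T(-1)$. By \eqref{eq}, $1/\theta_\rho\in T(b+1)$ on $\supp a$.

\step{Step III: Conclusion.} The support of $a$ avoids the axis and a neighborhood of the origin. Lemma \ref{lem:corr} with small $\tau$, together with \eqref{relaxed3}, gives a smooth swirl pair $(\tilde q,\tilde p)$ and a smooth field $V$ with
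\[
H[\tilde q]-V\cdot\nabla\tilde\theta\gtrsim r^2d^{-b-4}.
\]
Let $p_V=\mathcal R_i\mathcal R_j(V_iV_j)$. As in \eqref{pV}, $|\theta_V|+d|\nabla\theta_V|\lesssim d^{-2+6\kappa}$. By symmetry, $V$, $\Delta V$ and $\nabla\theta_V$ vanish at the origin. Hence
\[
|V\cdot\Delta V|+|V\cdot\nabla\theta_V|\lesssim r^2d^{-6+8\kappa}\le r^2d^{-b-4}.
\]
Set $u=MU[\tilde q]+V$ and $\pi=M^2\tilde p+p_V$. Apply Lemma \ref{lem:split} to the pair $(M^2\tilde q,M^2\tilde p)$. The first two terms of \eqref{defect} are multiplied by $M^2$, and the last two do not depend on $M$. So for large $M$, $(u,\pi)$ solves the steady Navier-Stokes inequality in $\R^3$.

We have $u\not\equiv0$ and $|u|^2+|\pi|\lesssim d^{-b}$. Finally, $|\nabla u|^2\lesssim d^{-3-\sigma}+a^2/q$, and by \eqref{eq}
\[
\int_{\R^3}\frac{a^2}{q}\,dx\lesssim\int_{k_1}^0\gamma^2|k|^{-b/b'}dk<\infty .
\]
This proves Theorem \ref{thm:liouville}. \qed

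\section{Appendix: the proof of Proposition \ref{prop:partial}}

We verify that the induction of \cite{CKN}, as adapted to the steady case in \cite{LW}, uses only Definition \ref{def}. Fix a center, which we take to be $0$, and radii $r_j=2^{-j}r_0$. Put
\[
U_j=\Big(\frac1{|B_{r_j}|}\int_{B_{r_j}}|u|^3\Big)^{1/3},\qquad \Pi_j=\Big(\frac1{|B_{r_j}|}\int_{B_{r_j}}|\pi-(\pi)_{B_{r_j}}|^{3/2}\Big)^{2/3}.
\]
In $B_{r_j}$, $\pi$ is the sum of $\mathcal R_k\mathcal R_l(1_{B_{r_j}}u_ku_l)$ and a harmonic function. Therefore
\begin{equation}\label{press}
\Pi_{j+i}\le C\,2^{-i}\,\Pi_j+C_i\,U_j^2\qquad(i\ge1).
\end{equation}

\step{Step I: One scale.} Suppose that $r_0=1$, $U_0\le\epsilon$ and $\Pi_0\le\epsilon^2$. We show that $U_j\le C_*\epsilon$ for all $j$, if $C_*$ is large and $\epsilon$ is small. This is clear for $j\le1$. Assume it for $j\le m$, where $m\ge1$. Iterating \eqref{press} with a fixed large $i$ gives $\Pi_j\le CC_*^2\epsilon^2$ for $j\le m$.

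Use \eqref{LEI} with $\phi=\chi(x)(r_m^2+|x|^2)^{(2-n)/2}$, where $\chi\in C_c^\infty(B_1)$ is a cut-off equal to $1$ on $B_{1/2}$. Then $\Delta\phi\le C$ everywhere. On $B_{r_m}$ we have $-\Delta\phi\gtrsim r_m^{-n}$ and $\phi\gtrsim r_m^{2-n}$. Write $\phi=\sum_{j=0}^m\phi_j$, with $\phi_j\in C_c^\infty(B_{r_j})$ and $|\nabla\phi_j|\lesssim r_j^{1-n}$. Since $u$ is solenoidal, we may subtract $(\pi)_{B_{r_j}}$ from $\pi$ in the term containing $\nabla\phi_j$. By the embedding $H^1\subset L^3$, valid for $n\le6$,
\[
U_{m+1}^2\lesssim r_m^{-n}\int_{B_{r_m}}\big(|u|^2+r_m^2|\nabla u|^2\big)\lesssim\epsilon^2+\sum_{j=0}^mr_j(U_j^3+U_j\Pi_j)\lesssim\epsilon^2+C_*^3\epsilon^3 .
\]
Choosing $C_*$ large and then $\epsilon$ small closes the induction. We apply this at all nearby centers and rescale. By Lebesgue's differentiation theorem, a point is regular if $r_jU_j+r_j^2\Pi_j$ is sufficiently small for some $j$.

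\step{Step II: The singular set.} Suppose that $r^{4-n}\int_{B_r}|\nabla u|^2\to0$ as $r\to0$. The Sobolev-Poincar\'e inequality gives $U_{j+1}\le U_j+o(1/r_j)$, so $r_jU_j\to0$. Then \eqref{press} gives $r_j^2\Pi_j\to0$, and the center is regular by Step I. Since $|\nabla u|^2\in L^1_{loc}$, the assumption holds at all centers outside an $\mathcal H^{n-4}$-null set. \qed

\end{document}
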